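\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\GG}{\mathrm G}
\newcommand{\Inf}{\operatorname{Inf}}

\title{The possible limits of polynomial forms with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stationary polynomial forms of fixed order in an i.i.d.\ sequence with finite moments. The coefficients are arbitrary. We characterize the processes with Hurst index in $(0,1)$ which occur as limits of the normalized partial sums: they are exactly the self-similar processes whose increments are polynomial functionals of stationary Gaussian processes, subject to a condition on weighted degrees. This condition records the effect of the diagonals. The classical limits are multiple integrals with homogeneous kernels. We show that there are others, by finding a limit of a cubic form which has no such representation. When the order is allowed to grow, however, the known limits of long-memory Volterra processes are dense among all integrable self-similar processes with stationary increments and Hurst index in $(1/2,1)$. So are the limits of sums of products of linear processes.
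\end{abstract}

\section{Introduction}

Consider a centered stationary sequence $X(n)$ with partial sums $S_n=X(1)+\cdots+X(n)$. We call a process $Z$ a \emph{scaling limit} of $X$ if $\PP(Z(1)\ne0)>0$ and, for some $A(N)\to\infty$,
\begin{equation}\label{lim}
\frac{1}{A(N)}S_{[Nt]}\longrightarrow Z(t),\qquad t\ge0,
\end{equation}
in finite-dimensional distributions (f.d.d.). By a theorem of Lamperti \cite{Lam}, $Z$ is then self-similar with some \emph{Hurst index} $H>0$ and has stationary increments. We say that it is $H$\emph{-sssi}. A basic problem in the theory of long memory is to find which $H$-sssi processes a given class of sequences can produce. Linear processes with finite variance produce only fractional Brownian motion \cite{Dav}. The first nonlinear class is that of polynomial forms in an i.i.d.\ noise $(\varepsilon_i)$, and it yields the Hermite processes of \cite{DM,Taq,Sur}.

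In \cite{BT14}, Bai and Taqqu study the \emph{off-diagonal form}
\begin{equation}\label{off}
Y'(n)=\sideset{}{'}\sum_{i_1,\dots,i_k>0}a(i_1,\dots,i_k)\,\varepsilon_{n-i_1}\cdots\varepsilon_{n-i_k},
\end{equation}
where the prime restricts the sum to distinct indices. If $a$ is close to a homogeneous function $g$, the limit is the \emph{generalized Hermite process}
\begin{equation}\label{ghp}
Z_g(t)=I_k(h_t[g]),\qquad h_t[g](\bx)=\int_0^tg(s\one-\bx)1_{\{s\one>\bx\}}\,ds,
\end{equation}
with $I_k$ a multiple Wiener--It\^o integral. In \cite{BT15}, they treat the \emph{Volterra process}
\begin{equation}\label{volt}
Y(n)=\sum_{i_1,\dots,i_k>0}a(i_1,\dots,i_k)\,\varepsilon_{n-i_1}\cdots\varepsilon_{n-i_k},
\end{equation}
whose diagonals contribute integrals of orders $k-2,k-4,\dots$ to the limit. In \cite{BT17}, they look for richer limits by multiplying two forms, and find that the outcome depends strongly on which factors include their diagonals. In all these results the coefficients are asymptotically homogeneous, and the limits are finite sums of multiple integrals with homogeneous kernels, of the kind constructed in \cite{Dob,MO}. One would like to know what the whole set of limits is, whether homogeneous kernels account for it, and how large it is among all $H$-sssi processes.

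In this paper we answer these three questions, with no assumption on the coefficients.

First, we show that an $H$-sssi process with $0<H<1$ is a scaling limit of a form of order at most $k$ if and only if its increments are polynomial functionals of degree at most $k$ of jointly stationary Gaussian processes. For the forms (\ref{off}), the Gaussian processes carry integer weights, and every term must have total weight $k$. For the forms (\ref{volt}) with symmetric noise, the total weights $k,k-2,k-4,\dots$ are allowed.

Second, homogeneous kernels do not account for all limits. We construct a scaling limit of a cubic form whose self-similarity comes from the multiplicativity of the quaternion norm, and cannot come from a rescaling of any underlying Gaussian noise.

Third, for $1/2<H<1$, every $H$-sssi process with a finite mean can be approximated in law by the limits of Volterra processes found in \cite{BT15}. It can also be approximated by limits of polynomials in finitely many linear long-memory processes. The process being approximated may have jumps or infinite variance, and it need not be ergodic.

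Several ideas in the proofs come from earlier work. The passage to Gaussian noise combines the invariance principle of \cite{MOO} with an argument of Ibragimov for linear processes \cite[Section 18.6]{IL}. Herry, Malicet and Poly \cite{HMP} proved that Gaussian polynomials of bounded degree are closed under convergence in law. Assaad \cite{Ass} described the limits of a fixed chaos through weighted Gaussian coordinates, and Proposition \ref{ultra} below is a version of his construction. These two papers concern arbitrary sequences of random vectors. Here we must also recover a continuous time shift in the limit and, conversely, find one stationary sequence which works at all scales. Building a sequence scale by scale goes back to Burton and Denker \cite{BD}. Lacey \cite{Lac} realized a class of self-similar limits in every aperiodic dynamical system, using measurable functions with no bound on their degree. The approximation theorem is an analogue, for translations and dilations together, of Nisio's polynomial approximation of stationary processes \cite{Nis}. Its proof adapts the marker technique of ergodic theory.

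Section \ref{back} fixes the definitions. Section \ref{main} states the characterization (Theorem \ref{T1}), the existence of limits without homogeneous kernels (Theorem \ref{T2}) and the approximation theorem (Theorem \ref{T3}). Section \ref{prelim} collects the tools, and the theorems are proved in Section \ref{proofs}.

\section{Background}\label{back}

We write $\one=(1,\dots,1)$, and $[x]$ for the integer part of $x$. Inequalities between vectors are componentwise. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The letter $C$ stands for various constants. Throughout, the noise $(\varepsilon_i)_{i\in\Z}$ is i.i.d.\ with mean $0$, variance $1$ and finite moments of all orders.

Lamperti's theorem (\cite{Lam}, \cite[Section 2.8]{PT}) also says that the normalization in (\ref{lim}) has the form $A(N)=N^H\ell(N)$ with $\ell$ slowly varying. We use Potter's bound \cite[Theorem 1.5.6]{BGT}: for each $\delta>0$,
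\begin{equation}\label{potter}
\ell(n)/\ell(N)\le C_\delta\max\{(n/N)^\delta,(N/n)^\delta\},\qquad n,N\ge1 .
\end{equation}

Let $p_0=1$, $p_1(x)=x$, $p_2,\dots$ be the orthonormal polynomials of the law of $\varepsilon_0$. The list is finite if this law has finite support. Let $\mathcal P_j$ be the closed span in $L^2$ of the products $\prod_ip_{d_i}(\varepsilon_i)$ with $\sum_id_i=j$.

\begin{Def}
Let $K$ be a finite nonempty set of positive integers, and $k=\max K$. A \emph{polynomial form of type $K$} is a sequence $X(n)$ obtained from some $X(0)\in\bigoplus_{j\in K}\mathcal P_j$ by replacing each $\varepsilon_i$ with $\varepsilon_{i+n}$.
\end{Def}

The form (\ref{off}) with square-summable coefficients has type $\{k\}$. Every centered $L^2$ limit of polynomials of degree at most $k$ defines a form of type $\{1,\dots,k\}$. This covers centered Volterra processes, and also the three kinds of centered products in \cite{BT17}, with $k$ the sum of the orders of the factors.

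We recall two classes of kernels from \cite{BT14}.

\begin{Def}
Let $1/2<H<1$. A \emph{generalized Hermite kernel} (GHK) is a measurable function $g$ on $(0,\infty)^k$ which is homogeneous of degree $\alpha=H-1-k/2$ and satisfies $\int|g(\bx)g(\one+\bx)|\,d\bx<\infty$. It is a GHK(B) if moreover it is a.e.\ continuous and $|g(\bx)|\le C(x_1+\cdots+x_k)^\alpha$.
\end{Def}

For a GHK, $h_t[|g|]\in L^2(\R^k)$ and $Z_g$ is $H$-sssi \cite[Theorem 3.5]{BT14}. The \emph{product kernels}
\begin{equation}\label{prod}
\bx^\gamma=x_1^{\gamma_1}\cdots x_k^{\gamma_k},\qquad \gamma_j<-1/2,\quad \textstyle\sum_j\gamma_j=\alpha,
\end{equation}
are GHKs, since these conditions force $\gamma_j>-1$. For $k=2$ they were studied in \cite{MT}. The bound in the definition of a GHK(B) implies the integrability condition, by comparison with a product kernel. For a symmetric function $g$ of $k$ variables, set
\begin{equation}\label{trace}
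g_r(\bx)=\int_{(0,\infty)^r}g(y_1,y_1,\dots,y_r,y_r,\bx)\,d\mathbf y,\qquad d_{k,r}=\frac{k!}{2^r(k-2r)!\,r!}.
\end{equation}

\begin{Pro}[Theorem 6.2 of \cite{BT15}]\label{BT}
If $a=g$ is a symmetric GHK(B), then (\ref{lim}) holds for $X(n)=Y(n)-\E Y(n)$, with $A(N)=N^H$ and
\begin{equation}\label{strat}
Z=\sum_{0\le r<k/2}d_{k,r}Z_{g_r}.
\end{equation}
\end{Pro}

We need multiple integrals $I_m(f)$, $f\in\hh^{\otimes m}$, over a general real Hilbert space $\hh$; see \cite{Jan}. A \emph{Gaussian polynomial of degree at most $k$} is a sum $\sum_{m=0}^kI_m(f_m)$. For an isometry $J:\hh\to\hh'$, put $\Gamma(J)I_m(f)=I_m(J^{\otimes m}f)$. The map $\Gamma(J)$ preserves joint laws and products. For two isometries and $F$ of degree at most $k$,
\begin{equation}\label{gamma}
\|\Gamma(J)F-\Gamma(J')F\|\le k\,\|J-J'\|\,\|F\|.
\end{equation}
By \cite[Chapters V and VI]{Jan}, all $L^p$ norms are equivalent on the Gaussian polynomials of degree at most $k$, and this space is closed under convergence in probability. Moreover, if $F$ has degree exactly $k$, then
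\begin{equation}\label{tail}
\PP(|F|>x)\ge\exp(-Cx^{2/k})\qquad\text{for large }x.
\end{equation}

A \emph{grading} is an orthogonal decomposition $\hh=\hh_1\oplus\cdots\oplus\hh_k$, in which some summands may vanish. Vectors in $\hh_w$ have \emph{weight} $w$. We denote by $\mathcal W_K(\hh)$ the closed span of the variables
\[
I_m(v_1\otimes\cdots\otimes v_m),\qquad v_i\in\hh_{w_i},\quad w_1+\cdots+w_m\in K .
\]

\section{Statement of the main results}\label{main}

\subsection{The limits of forms of a given type}

\begin{Def}\label{sub}
A process is \emph{subordinated of type $K$} if it has the same f.d.d.\ as $(Z(t))_{t\ge0}$, where
\begin{enumerate}
\item $Z(t)\in\mathcal W_K(\hh)$ for $t\in\R$, with $\hh$ a separable graded Hilbert space;
\item there is a strongly continuous group $(U_s)_{s\in\R}$ of orthogonal operators on $\hh$, preserving the grading, such that
\begin{equation}\label{coc}
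Z(s+t)-Z(s)=\Gamma(U_s)Z(t),\qquad s,t\in\R.
\end{equation}
\end{enumerate}
\end{Def}

In the terminology of Dobrushin \cite{Dob}, the increments of $Z$ are subordinated to the stationary Gaussian processes $s\mapsto I_1(U_sv)$, $v\in\hh$. These Gaussian processes are not required to be self-similar. If $K=\{1,\dots,k\}$, one can give weight $1$ to all of $\hh$, and the first condition says only that $Z(t)$ is centered and has degree at most $k$.

A scaling limit of a polynomial form has finite variance, by (\ref{var}) below. Hence $H\le1$, and $H=1$ gives only the lines $Z(t)=tZ(1)$. We leave this degenerate case aside.

\begin{Thm}\label{T1}
Fix the law of the noise and the set $K$. For a nonzero $H$-sssi process $Z$ with $0<H<1$, the following are equivalent.
\begin{enumerate}
\item $Z$ is a scaling limit of a polynomial form of type $K$.
\item $Z$ is subordinated of type $K$.
\item For every sequence $A(N)$ which is regularly varying with index $H$, there is a sum $X(n)$ of off-diagonal forms (\ref{off}) with orders in $K$ such that (\ref{lim}) holds. The convergence also holds in $D[0,1]$ and for all moments.
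\end{enumerate}
\end{Thm}

In particular, the set of limits of type $K$ does not depend on the law of the noise.

\begin{Eg}
The process (\ref{ghp}) is subordinated of type $\{k\}$, with $\hh=\hh_1=L^2(\R)$ and $U_s$ the translations. The Brownian limit of $X(n)=\varepsilon_{n-1}\varepsilon_{n-2}$ has weight $2$. In general, a limit of type $\{2\}$ is the sum of a Gaussian process and an independent process in the second chaos.

The group may have fixed vectors. If $B_H$ is a fractional Brownian motion and $\xi$ is an independent standard Gaussian variable, then $\xi B_H$ is subordinated of type $\{2\}$. This process is therefore the limit of an off-diagonal quadratic form, although its increments are not ergodic.
\end{Eg}

\begin{Rem}[The role of the diagonals]\label{diag}
The limits of (\ref{off}) are those of type $\{k\}$. Now let the noise be symmetric, and call \emph{Volterra process of order $k$} any $L^2$ limit of finite sums (\ref{volt}), after centering. By parity, such a process has type $K=\{k,k-2,\dots\}$. Conversely, any sum of off-diagonal forms with orders in $K$ is a Volterra process of order $k$. Indeed, the degree of a monomial can be raised by $2$ by multiplying it by $M^{-1}\sum_{i=1}^M\varepsilon_{n-i}^2$, which tends to $1$. So the limits of Volterra processes of order $k$ are exactly those of type $\{k,k-2,\dots\}$.

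Diagonals produce limits which no off-diagonal form of any order can produce. By Step 1 of Section \ref{nec}, a limit of type $\{k\}$ is also a limit of elements of the $k$th Wiener chaos, so its fourth cumulant is nonnegative \cite{NP}. Take positive GHKs $g$ and $g'$ of orders $1$ and $3$ with the same $H$. The process $Z_g-\delta Z_{g'}$ is $H$-sssi of type $\{1,3\}$. Its fourth cumulant at $t=1$ is $-24\delta\langle h_1[g'],h_1[g]^{\otimes3}\rangle+O(\delta^2)$, which is negative for small $\delta>0$.
\end{Rem}

\subsection{A limit without homogeneous kernels}

\begin{Def}
An $H$-sssi process has a \emph{homogeneous representation} if it has a version $Z$ made of Gaussian polynomials of bounded degree over some $\hh$, and for every $c>0$ there is an orthogonal operator $R_c$ on $\hh$ with
\[
\Gamma(R_c)Z(t)=c^{-H}Z(ct),\qquad t\ge0 .
\]
\end{Def}

The processes (\ref{ghp}) and (\ref{strat}) have this property, with $R_cv(x)=c^{-1/2}v(x/c)$. So does any finite sum of multiple integrals with homogeneous kernels of the same Hurst index, in the time or the frequency domain, with respect to any number of independent Brownian motions.

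\begin{Thm}\label{T2}
For every $H\in(0,1)$, some polynomial form of type $\{1,2,3\}$ has an $H$-sssi scaling limit with no homogeneous representation of any degree.
\end{Thm}

Thus one cannot add an action of the dilations to Definition \ref{sub} without making Theorem \ref{T1} false. The increments of our example are not ergodic. We do not know whether there is an ergodic example.

\subsection{Density of the limits}

\begin{Thm}\label{T3}
Let $0<H<1$ and $p\ge1$, and let $Z$ be a nonzero $H$-sssi process with $\E|Z(1)|^p<\infty$. There are $H$-sssi processes $Z_n$, each a scaling limit of a polynomial form, such that
\begin{equation}\label{approx}
Z_n\to Z\ \text{ in f.d.d.},\qquad \E|Z_n(1)|^p\to\E|Z(1)|^p .
\end{equation}
If $pH>1$, the convergence holds in $C[0,1]$. If $H>1/2$, all the $Z_n$ can be taken from either one of the following classes:
\begin{enumerate}
\item the limits (\ref{strat}) of Volterra processes, with $k$ even and $g$ a symmetric GHK(B);
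\item the finite linear combinations of processes $Z_g$ with product kernels (\ref{prod}), driven by one Brownian motion.
\end{enumerate}
\end{Thm}

\begin{Rem}
Let the noise be Gaussian and put $Y_\gamma(n)=\sum_{i>0}i^\gamma\varepsilon_{n-i}$. The Wick product of $Y_{\gamma_1}(n),\dots,Y_{\gamma_k}(n)$ is a polynomial in these variables. By Brownian scaling, its partial sum up to $[Nt]$, divided by $N^H$, is distributed as the $k$-fold integral of
\[
\int_0^{[Nt]/N}\prod_{j=1}^k\Bigl(\frac{\lceil Ns\rceil-\lceil Nx_j\rceil}{N}\Bigr)^{\gamma_j}1_{\{\lceil Ns\rceil>\lceil Nx_j\rceil\}}\,ds,
\]
jointly in $t$, $k$ and $\gamma$. The integrand is at most $C(s\one-\bx)^\gamma1_{\{s\one>\bx\}}$, so this kernel tends to $h_t[\bx^\gamma]$ in $L^2$. Each process of the second class is therefore the limit of a polynomial in $Y_{\gamma_1}(n),\dots,Y_{\gamma_r}(n)$. Polynomials in a single such sequence have only Hermite processes as noncentral limits \cite{DM,Taq}, whereas polynomials in several of them have a dense set of limits.

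By Remark \ref{diag}, the theorem fails for $p=4$ if the first class is replaced by the limits of the off-diagonal forms (\ref{off}).
\end{Rem}

\section{Preliminary results}\label{prelim}

Let $\xi=(\xi_b)_{b\in\Z}$ be i.i.d.\ vectors in $\R^d$ with mean zero, identity covariance and finite moments. A \emph{multilinear polynomial} $Q$ is a series of monomials with square-summable coefficients, where each monomial contains at most one coordinate of each $\xi_b$, to the first power. The \emph{influence} $\Inf_b(Q)$ is the sum of the squared coefficients of the monomials which involve $\xi_b$.

\begin{Pro}[Section 3 of \cite{MOO}]\label{moo}
Let $\xi$ and $\xi'$ be two such sequences, and let $Q$ be multilinear of degree at most $k$ with $\|Q(\xi)\|\le1$. Then $\|Q(\xi)\|_p\le C_p$ for every $p<\infty$, and
\[
\bigl|\E e^{iuQ(\xi)}-\E e^{iuQ(\xi')}\bigr|\le C|u|^3\sup_b\Inf_b(Q)^{1/2},\qquad u\in\R.
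\]
The constants depend only on $k$, $p$ and the laws of $\xi_0$ and $\xi_0'$.
\end{Pro}

The result is stated in \cite{MOO} for finitely many variables, and extends to series by truncation. The next lemma shows that stationarity alone makes the influences small.

\begin{Lem}\label{infl}
Let $X(0)$ be multilinear of degree at most $k$, and let $X(n)$ be its shifts. Then
\[
\sup_b\Inf_b(S_n)^{3/2}\le16k\,\|X(0)\|\,\|S_n\|^2 .
\]
\end{Lem}

\begin{proof}
Put $x=\|X(0)\|$, $y_b=\Inf_b(S_n)^{1/2}$ and $y=\max_by_b$. Shifting the noise by one step adds $X(n+1)-X(1)$ to $S_n$. Since $\Inf_b^{1/2}$ is a seminorm bounded by $\|\cdot\|$, we get $|y_{b+1}-y_b|\le2x$. So $y_b\ge y/2$ for at least $y/(4x)$ values of $b$. On the other hand, $\sum_by_b^2\le k\|S_n\|^2$.
\end{proof}

We next represent the limits of all bounded sequences of Gaussian polynomials on one Gaussian space. The construction is that of \cite[Section 2]{Ass}; see also \cite{HMP}. We use an ultrafilter in place of a subsequence so that all sequences of shifts act at once.

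Fix a free ultrafilter $\omega$ on the positive integers. Let $\mathcal C_j$ be the Hilbert space of $L^2$-bounded sequences $F=(F_N)$ in the $j$th Wiener chaos over $\ell^2(\Z)$, with inner product $\lim_\omega\E F_NF'_N$, modulo sequences of norm zero. Put $\mathcal C=\mathcal C_1\oplus\cdots\oplus\mathcal C_k$.

\begin{Pro}\label{ultra}
There are a graded Hilbert space $\pp$, possibly nonseparable, and a linear isometry $\Phi$ from $\mathcal C$ into the Gaussian polynomials over $\pp$, with the following properties.
\begin{enumerate}
\item $\Phi(\mathcal C_j)\subset\mathcal W_{\{j\}}(\pp)$.
\item For $F\in\mathcal C$, the variables $F_N$ converge in law to $\Phi F$ along $\omega$.
\item Each sequence $O=(O_N)$ of orthogonal operators on $\ell^2(\Z)$ induces an orthogonal operator $V_O$ on $\pp$ which preserves the grading and satisfies $\Phi\bigl((\Gamma(O_N)F_N)_N\bigr)=\Gamma(V_O)\Phi F$. The map $O\mapsto V_O$ is a homomorphism.
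\end{enumerate}
\end{Pro}

\begin{proof}
All limits are along $\omega$. The Wick product $I_a(f)\diamond I_b(f')=I_{a+b}(f\otimes f')$ gives a bounded bilinear map $\mathcal C_a\times\mathcal C_b\to\mathcal C_{a+b}$. Let $\pp_w$ be the orthogonal complement in $\mathcal C_w$ of all the sets $\mathcal C_a\diamond\mathcal C_{w-a}$, $0<a<w$, and let $\pp=\pp_1\oplus\cdots\oplus\pp_k$. By induction on $j$, the products $F^1\diamond\cdots\diamond F^r$ with $F^i\in\pp_{w_i}$ and $\sum_iw_i=j$ span a dense subspace of $\mathcal C_j$.

Let $(I_w(f_N))\in\pp_w$ with $f_N$ symmetric, and let $0<a<w$. Then $\langle f_N,u_N\otimes v_N\rangle\to0$ for all unit tensors $u_N$ and $v_N$ of orders $a$ and $w-a$. In other words, $f_N$ tends to zero in norm as an operator from tensors of order $a$ to tensors of order $w-a$. Denoting by $\otimes_a$ the contraction of $a$ variables, we get
\begin{equation}\label{contr}
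\|f_N\otimes_af'_N\|\to0
\end{equation}
for every bounded sequence $f'_N$ of tensors of a fixed order at least $a$.

By \cite{NP,PTu}, a vector of multiple integrals is asymptotically Gaussian if its covariance converges and all proper self-contractions of its kernels tend to zero. Hence, for $F^i\in\pp_{w_i}$, the vector $(F^1_N,\dots,F^r_N)$ converges in law to $(I_1(F^1),\dots,I_1(F^r))$, where $I_1$ is now taken over $\pp$.

Take also $F^0\in\pp_{w_0}$. The product formula writes $F^0_N\cdot(F^1_N\diamond\cdots\diamond F^r_N)$ as a sum over the partial pairings of the variables of $f^0_N$ with those of $f^1_N,\dots,f^r_N$. By (\ref{contr}) and the Cauchy--Schwarz inequality, a term tends to zero in $L^2$ unless the pairing is empty, or joins all the variables of $f^0_N$ to all those of one $f^l_N$. Thus
\[
F^0_N\cdot\mathop{\diamond}_{i=1}^rF^i_N-\mathop{\diamond}_{i=0}^rF^i_N-\sum_{l=1}^r\langle F^0,F^l\rangle\mathop{\diamond}_{i\ne0,l}F^i_N\longrightarrow0\quad\text{in }L^2.
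\]
This is the recursion which defines Wick products of Gaussian variables. Let $W$ be the polynomial such that $W(I_1(F^1),\dots,I_1(F^r))=I_r(F^1\otimes\cdots\otimes F^r)$. Induction on $r$ and the equivalence of $L^p$ norms show that $F^1_N\diamond\cdots\diamond F^r_N-W(F^1_N,\dots,F^r_N)\to0$ in $L^2$.

Define $\Phi(F^1\diamond\cdots\diamond F^r)=I_r(F^1\otimes\cdots\otimes F^r)$. Property 2 holds for linear combinations of these products, with convergence of second moments. So $\Phi$ is well defined and isometric, and properties 1 and 2 extend by density. Finally, $(\Gamma(O_N))$ is an orthogonal operator on each $\mathcal C_j$ which respects $\diamond$. It therefore preserves each $\pp_w$, and we let $V_O$ be its restriction to $\pp$. Property 3 holds on products, and hence everywhere.
\end{proof}

The converse part of Theorem \ref{T1} uses the fact that the shift approximately contains every orthogonal operator. Let $(e_n)$ be the standard basis of $\ell^2(\Z)$, and let $\theta e_n=e_{n+1}$.

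\begin{Lem}\label{embed}
Let $U$ be an orthogonal operator on a separable Hilbert space $\hh$, and let $\delta_q>0$, $q\ge0$. There are isometries $E_q:\hh\to\ell^2(\Z)$, with ranges in mutually orthogonal subspaces invariant under $\theta^{\pm1}$, such that
\[
\|\theta E_q-E_qU\|\le\delta_q,\qquad\sup_n\|E_q^*e_n\|\le\delta_q .
\]
\end{Lem}

\begin{proof}
We may replace $\hh$ by its complexification, viewed as a real space. By the spectral theorem, $U$ is within $\delta_q/2$ of a unitary operator $U'$ with finite spectrum. So $\hh$ is an orthogonal sum of countably many oriented planes, on which $U'$ is a rotation by angles $\varphi_{q,l}\in[0,\pi]$.

The Fourier transform identifies $\ell^2(\Z)$ with $L^2((0,\pi),d\lambda/\pi;\C)$ as real spaces, and $\theta$ with multiplication by $e^{i\lambda}$. Choose pairwise disjoint sets $\Lambda_{q,l}\subset(0,\pi)$ of positive measure, such that $\Lambda_{q,l}$ lies within $\delta_q/2$ of $\varphi_{q,l}$ and $\sum_l|\Lambda_{q,l}|\le\delta_q^2$. They can be chosen one after another, as compact nowhere dense sets. Let $E_q$ map the $l$th plane isometrically onto $\C\cdot1_{\Lambda_{q,l}}$, preserving orientation. Since the supports are disjoint, $\|\theta E_q-E_qU'\|\le\delta_q/2$. By Cauchy--Schwarz, $|\langle E_qv,e_n\rangle|\le\delta_q\|v\|$.
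\end{proof}

The last lemma serves for Theorem \ref{T3}. Let $\Aff=\R\times(0,\infty)$ be the affine group, with product $(s,a)(s',a')=(s+as',aa')$. Let $B$ be a two-sided Brownian motion. For $z=(s,a)$, its rescaled past
\[
B_z(u)=a^{-1/2}\bigl(B(s)-B(s-au)\bigr),\qquad u\ge0,
\]
is a standard Brownian motion. The lemma lets different points of $\Aff$ agree on a common origin and a common random number, while each of them looks only at its own past.

\begin{Lem}\label{frame}
For $\delta>0$ and $z\in\Aff$ there are random variables $r_\delta(z)\in\Aff$ and $u_\delta(z)\in[0,1]$ such that
\begin{enumerate}
\item $(r_\delta(z)^{-1}z,u_\delta(z))=\Psi_\delta(B_z)$ a.s., where $\Psi_\delta$ is an even Borel function which does not depend on $z$;
\item $u_\delta(z)$ is uniform, and $r_\delta(z)=r_\delta(z')$ implies $u_\delta(z)=u_\delta(z')$;
\item $\PP(r_\delta(z)=r_\delta(z'))\to1$ as $\delta\to0$, for all $z,z'$.
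\end{enumerate}
\end{Lem}

\begin{proof}
Call $(\sigma,b)\in\Aff$ a \emph{marker} if, for $w=B_{(\sigma,b)}$, the difference $w(u)-w(1)$ is nonzero and of one sign on $(0,2)\setminus\{1\}$, and vanishes at $u=0$ or $u=2$. Markers correspond to the strict local extrema $t=\sigma-b$ of $B$, and $b$ is the distance from $t$ to the nearest other point where $B$ equals $B(t)$. Two distinct maxima satisfy $|t-t'|\ge\min(b,b')$, and so do two minima. Hence the number of markers in a compact subset of $\Aff$ is bounded by a constant. Their mean measure is left invariant, so it is a multiple of $b^{-2}d\sigma\,db$.

The \emph{label} of a marker is $|w(4)-w(3)|$. For rational $q$, the markers with $\sigma-3b<q<\sigma-2b$ can be listed measurably from the increments of $B$ after $q$, using its extrema over rational intervals. Given these increments, each of their labels is distributed as $|N(0,1)|$. Every marker is of this kind for some $q$. It follows that a fixed number is a.s.\ not a label, and that labels below $\delta$ occur with positive probability.

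For $z=(s,a)$, let $T_z=\{(\sigma,b):\sigma\le s<\sigma+b,\ b>a\}$. A \emph{candidate} for $z$ is a marker in $T_z$ with label below $\delta$. By scaling, the probability that $(0,a)$ has a candidate does not depend on $a$. Letting $a\downarrow0$ and using translation invariance, we see that it is positive. The intersection of these decreasing events over all $a$ has the same probability. It is invariant under Brownian scaling, which is ergodic. So each $z$ has a candidate a.s.

Let $r_\delta(z)$ be the candidate with the smallest $b$, ties being broken by the smallest $\sigma$. Its label has a continuous distribution function, the same for all $z$. Let $u_\delta(z)$ be the value of this function at the label. This gives 2. The construction uses only the increments of $B$ before $s$, commutes with affine changes of time, and is unchanged when $B$ is replaced by $-B$. This gives 1.

The symmetric difference of $T_z$ and $T_{z'}$ has finite measure for $b^{-2}d\sigma\,db$. So it a.s.\ contains finitely many markers, all with positive labels. For small enough $\delta$, the points $z$ and $z'$ have the same candidates. This gives 3.
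\end{proof}

\section{Proofs}\label{proofs}

In Theorem \ref{T1}, statement 3 clearly implies statement 1. We prove the two other implications.

\subsection{Proof of Theorem \ref{T1}: every limit is subordinated}\label{nec}

Assume (\ref{lim}) for a form of type $K$. Extend $S_n$ to $n\in\Z$ by $S_0=0$ and $S_n-S_{n-1}=X(n)$.

\medskip\noindent\emph{Step 1: Gaussian noise.}
The form is multilinear in the vectors $(p_1(\varepsilon_i),p_2(\varepsilon_i),\dots)$, where only the degrees up to $k$ are listed. Since $S_N/A(N)$ is tight, the moment bound of Proposition \ref{moo} and the Paley--Zygmund inequality give
\begin{equation}\label{var}
\|S_n\|\le CA(|n|),\qquad n\ne0 .
\end{equation}
Replace each $p_d(\varepsilon_i)$ by the normalized Hermite polynomial of degree $d$ in $I_1(e_i)$. This gives a sequence $X^\GG(n)=\Gamma(\theta^n)X^\GG(0)$ in the Wiener chaoses with orders in $K$, whose partial sums $S_n^\GG$ also satisfy (\ref{var}). By Lemma \ref{infl}, the influences of $S_{[Nt]}/A(N)$ are $O(A(N)^{-2/3})$. Proposition \ref{moo}, applied to linear combinations over $t$, shows that $X^\GG$ has the same scaling limit as $X$.

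\medskip\noindent\emph{Step 2: a representation of the limit.}
Consider the group of integer sequences $\nu=(n_N)$ with $n_N=O(N)$, and put $s(\nu)=\lim_\omega n_N/N$. By (\ref{var}) and (\ref{potter}), the sequence $(S^\GG_{n_N}/A(N))$ is bounded, and its class in $\mathcal C$ depends only on $s=s(\nu)$. Denote its image under $\Phi$ by $Z(s)$. By Proposition \ref{ultra}, $Z(s)\in\mathcal W_K(\pp)$, and $(Z(s))_{s\ge0}$ is a version of the given limit. Let $V_\nu$ be the operator induced by $(\theta^{n_N})$. From $\Gamma(\theta^n)S^\GG_{n'}=S^\GG_{n+n'}-S^\GG_n$ we obtain
\begin{equation}\label{Vnu}
\Gamma(V_\nu)Z(t)=Z(s+t)-Z(s),\qquad s=s(\nu).
\end{equation}
In particular $\|Z(s+t)-Z(s)\|=|t|^H\|Z(1)\|$. The operators $V_\nu$ commute. But $V_\nu$ need not be determined by $s(\nu)$, because the coefficients may oscillate. It remains to extract a continuous group from these operators.

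\medskip\noindent\emph{Step 3: compactness.}
Write $Z(t)=\sum_{m=1}^kI_m(h_{m,t})$ with symmetric kernels. View $h_{m,t}$ as a Hilbert--Schmidt operator from $\pp^{\otimes(m-1)}$ to $\pp$. It is norm-continuous in $t$. Let $\pi_w$ be the projection onto $\pp_w$, and let $\hh_w$ be the closed span of the ranges of all the operators $\pi_wh_{m,t}$. Then $\hh=\bigoplus_w\hh_w$ is separable. By symmetry $h_{m,t}\in\hh^{\otimes m}$, so $Z(t)\in\mathcal W_K(\hh)$. Relation (\ref{Vnu}) gives
\begin{equation}\label{orbit}
V_\nu\,\pi_wh_{m,t}v=\pi_w(h_{m,s+t}-h_{m,s})\,V_\nu^{\otimes(m-1)}v .
\end{equation}
Applied to $\nu$ and $-\nu$, this shows that $V_\nu\hh=\hh$. From now on we restrict $V_\nu$ to $\hh$.

Fix $T>0$. For $|s|\le T$, the operators $\pi_w(h_{m,s+t}-h_{m,s})$ form a norm-compact set of compact operators. So, for fixed $v$, the right side of (\ref{orbit}) stays in a compact subset of $\hh$. The vectors $\pi_wh_{m,t}v$ span a dense subspace. Hence every vector of $\hh$ has a relatively compact orbit under $\{V_\nu:|s(\nu)|\le T\}$. This family is closed under inverses. It is therefore relatively compact in the orthogonal group $O(\hh)$, for the strong topology.

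\medskip\noindent\emph{Step 4: the group.}
Let $G$ be the closure of $\{(s(\nu),V_\nu)\}$ in $\R\times O(\hh)$. It is an abelian group, and its projection to $\R$ is onto. By Step 3, the preimage of each interval $[-T,T]$ is compact. Thus $G$ is locally compact and compactly generated. By the structure theorem \cite[Theorem 9.8]{HR}, such a group is isomorphic to $\R^a\times\Z^b\times G_0$ with $G_0$ compact.

The projection to $\R$ vanishes on $G_0$. It cannot vanish on $\R^a$, since its image would then be countable. So some line in $\R^a$ is mapped isomorphically onto $\R$. This line is a continuous one-parameter subgroup $s\mapsto(s,U_s)$ of $G$. Relation (\ref{Vnu}) and the preservation of the grading pass to the closure, so $(U_s)$ satisfies Definition \ref{sub}. \qed

\subsection{Proof of Theorem \ref{T1}: every subordinated $H$-sssi process is a limit}

Let $Z$, $\hh$ and $(U_s)$ be as in Definition \ref{sub}, and write $A(N)=N^H\ell(N)$. We split $Z$ into dyadic scales and embed each scale in a Gaussian sequence space, changing the embedding slowly with the scale.

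\medskip\noindent\emph{Step 1: the scales.}
Put $M_a(t)=a^{-1}\int_0^aZ(t+u)\,du$. Then $\|M_a(t)-Z(t)\|\le Ca^H$, and for $t\ge0$,
\[
\|M_a(t)-M_a(0)\|=a^{-1}\Bigl\|\int_0^t(Z(u+a)-Z(u))\,du\Bigr\|\le Cta^{H-1}.
\]
For $j\ge0$ let $D_j=M_{2^j}-M_{2^{j+1}}$. By (\ref{coc}), $D_j(t)=\Gamma(U_t)D_j(0)\in\mathcal W_K(\hh)$. The two bounds above give
\begin{gather}
\|D_j(0)\|\le C2^{jH},\qquad\|D_j(t)-D_j(0)\|\le Ct2^{j(H-1)},\label{Db}\\
\Bigl\|\sum_{j=i}^{i'}(D_j(t)-D_j(0))-Z(t)\Bigr\|\le C\bigl(2^{iH}+t2^{i'(H-1)}\bigr).\label{Dt}
\end{gather}

\medskip\noindent\emph{Step 2: the embeddings.}
Grade $\ell^2(\Z\times\{1,\dots,k\})$ by giving weight $w$ to the basis vector $e_{n,w}$. We call $n$ the \emph{site} of this vector, let $\theta$ shift the sites, and put $\zeta_{n,w}=I_1(e_{n,w})$. Apply Lemma \ref{embed} to $U_1$ on each $\hh_w$ and take direct sums. This gives isometries $E_q$ from $\hh$ into this space which preserve the grading. For $q^2\le j<(q+1)^2$ define
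\[
J_j=\cos(\varphi_j)E_q+\sin(\varphi_j)E_{q+1},\qquad\varphi_j=\frac\pi2\cdot\frac{j-q^2}{2q+1}.
\]
The $J_j$ are isometries, and $\|J_{j+1}-J_j\|\to0$. Each $E_q$ enters only finitely many $J_j$. So we can choose the $\delta_q$ so that
\begin{equation}\label{Jb}
\|\theta J_j-J_jU_1\|\le8^{-j},\qquad\sup_{n,w}\|J_j^*e_{n,w}\|\le8^{-j}.
\end{equation}
All these properties persist if $E_q$ is replaced by $\theta^{-n_q}E_q$.

The kernels of $\Gamma(J_j)D_j(0)$ are $J_j^{\otimes m}f$, where $f$ runs over the kernels of $D_j(0)$. We delete two parts of them. The first is the part where some site is nonnegative. Its norm is at most $2^{-j}$ for every $j$ if the $n_q$ are large enough. The second is the part where two sites are at distance at most $k+j$. For one pair of variables, its squared norm is a sum over such pairs of basis vectors $e,e'$, and by (\ref{Jb}),
\[
\sum_{e,e'}\|f\otimes_2(J_j^*e\otimes J_j^*e')\|^2\le C(j+1)64^{-j}\sum_e\|f\otimes_1J_j^*e\|^2=C(j+1)64^{-j}\|f\|^2 .
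\]
Let $V_j$ be what remains of $\Gamma(J_j)D_j(0)$. By (\ref{Db}), $\|V_j-\Gamma(J_j)D_j(0)\|\le C2^{-j}$. Moreover, $V_j$ is a series of monomials
\begin{equation}\label{mono}
\zeta_{n_1,w_1}\cdots\zeta_{n_m,w_m},\qquad\sum_iw_i\in K,\quad n_i<0,\quad|n_i-n_{i'}|>k+j\ \text{ for }i\ne i'.
\end{equation}

\medskip\noindent\emph{Step 3: the limit with Gaussian variables.}
Put $V_j(n)=\Gamma(\theta^n)V_j$ and
\begin{equation}\label{XG}
X^\GG(n)=\sum_{j\ge0}\ell(2^j)\bigl(V_j(n)-V_j(n-1)\bigr).
\end{equation}
For $n\ge1$ we have $\|\theta^nJ_j-J_jU_n\|\le\min(2,n8^{-j})\le2(n8^{-j})^{H/2}$. By (\ref{gamma}) and (\ref{Db}),
\[
\bigl\|V_j(n)-V_j(0)-\Gamma(J_j)(D_j(n)-D_j(0))\bigr\|\le Cn^{H/2}2^{-jH/2}.
\]
Hence (\ref{XG}) converges in $L^2$, and its partial sums satisfy
\[
\Bigl\|S^\GG_n-\sum_{j\ge0}\ell(2^j)\,\Gamma(J_j)(D_j(n)-D_j(0))\Bigr\|\le Cn^{H/2}.
\]
Fix $t>0$, and take $n=[Nt]$ and $i=[\log_2N]$. By (\ref{Db}) and (\ref{potter}), the terms with $|j-i|>R$ have total norm at most $C2^{-\delta R}A(N)$, where $\delta=\min(H,1-H)/2$. For $|j-i|\le R$ we have $\ell(2^j)/\ell(N)\to1$ and $\|J_j-J_i\|\to0$. Use (\ref{gamma}) and (\ref{Dt}), and let first $N$ and then $R$ tend to infinity. We obtain
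\[
\bigl\|S^\GG_{[Nt]}/A(N)-N^{-H}\Gamma(J_i)Z(Nt)\bigr\|\to0 .
\]
Since $Z$ is self-similar and $J_i$ is an isometry, the process $N^{-H}\Gamma(J_i)Z(N\cdot)$ has the law of $Z$. So (\ref{lim}) holds for $X^\GG$, and $\|S^\GG_n\|\le CA(n)$.

\medskip\noindent\emph{Step 4: return to the given noise.}
In (\ref{XG}), replace each $\zeta_{n,w}$ by the product
\[
\eta_{n,w}=\varepsilon_n\varepsilon_{n-1}\cdots\varepsilon_{n-w+1}
\]
over a run of $w$ consecutive sites, and call the result $X(n)$. In a monomial (\ref{mono}), or a shift of one, distinct runs are separated by at least one site. Their union therefore determines the monomial. So the substitution is an $L^2$ isometry, and $X(n)$ is a sum of forms (\ref{off}) with orders in $K$.

Let $Q_N(\zeta)$ be a fixed linear combination of the variables $S^\GG_{[Nt]}/A(N)$, so that $Q_N(\eta)$ is the same combination for $X$. Its norm is bounded, and its influences tend to zero uniformly by Lemma \ref{infl}. Fix $L>k$ and omit the terms $j<L$ from (\ref{XG}). This changes $Q_N$ by $O(1/A(N))$ in $L^2$. The sites in each remaining monomial are more than $L$ apart.

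Cut $\Z$ into blocks of length $L$, and delete the monomials in which some run meets two blocks. A given monomial is deleted for at most $k$ of the $L$ possible positions of the cuts. So for one of these positions, the deleted part has squared norm at most $Ck/L$. The rest is multilinear in the vectors which list the variables $\eta_{n,w}$ whose runs lie in a given block. These vectors are i.i.d.\ and centered, with identity covariance, and so are their Gaussian counterparts. The influence of a block is at most $L$ times the largest influence of a site. Proposition \ref{moo} gives
\[
\limsup_{N\to\infty}\bigl|\E e^{iQ_N(\eta)}-\E e^{iQ_N(\zeta)}\bigr|\le CL^{-1/2},
\]
with $C$ independent of $L$. Letting $L\to\infty$ proves (\ref{lim}) for $X$.

Finally, $\|S_n\|_p\le C_pA(n)$ for every $p$, by Proposition \ref{moo}. This gives the convergence of moments. With (\ref{potter}) it also gives $\E|S_n/A(N)|^p\le C(n/N)^{pH/2}$ for $n\le N$. For $p>2/H$, this bound and stationarity imply tightness in $D[0,1]$ \cite[Section 15]{Bil}. \qed

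\subsection{Proof of Theorem \ref{T2}}

\noindent\emph{Step 1: the process.}
Identify $\R^4$ with the quaternions. Let $\xi$ and $\eta$ be independent standard Gaussian vectors in $\R^4$, and put
\[
\tau=\xi\eta,\qquad\rho=|\eta|^2=|\tau|^2/|\xi|^2 .
\]
Given $\xi$, the vector $\tau$ is centered Gaussian with covariance $|\xi|^2$ times the identity. So the law of $(\xi,\tau,\rho)$ is unchanged when $\xi$ and $\tau$ are rotated separately. Write $\xi=(z_1,z_2)$ and $\tau=(z_3,z_4)$ with $z_l\in\C$. Take real numbers $\beta_1,\dots,\beta_4$ which are linearly independent over the rationals, and set
\[
P(u)=1+\sum_{l=1}^4\operatorname{Re}(z_le^{i\beta_lu}),\qquad Q(u)=P(u)^2+\rho=\sum_\beta q_\beta e^{i\beta u}.
\]
The process $Q$ is stationary. The last sum is finite, with $q_{\beta_l}=z_l$ and $q_0=\rho+1+\frac12\sum_l|z_l|^2$.

View $L^2((0,\infty);\C)$ as a real Hilbert space. Let $W_0,\dots,W_4$ be independent isonormal processes over it, independent of $(\xi,\eta)$. With $f_t(\lambda)=(e^{it\lambda}-1)\lambda^{-H-1/2}$, define
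\[
Z(t)=W_0\bigl(P(\log\cdot)f_t\bigr)+\sum_{a=1}^4\eta_aW_a(f_t).
\]
This process is subordinated of type $\{1,2,3\}$. All weights are $1$, and $U_s$ fixes $(\xi,\eta)$ and multiplies functions by $e^{is\lambda}$. Given $(\xi,\eta)$, the process $Z$ is centered Gaussian with stationary increments and variance
\[
v(t)=\int_0^\infty|f_t(\lambda)|^2Q(\log\lambda)\,d\lambda .
\]
Passing from $Z$ to $c^{-H}Z(c\,\cdot)$ replaces $Q$ by $Q(\cdot-\log c)$. So $Z$ is $H$-sssi. By Theorem \ref{T1} it is a scaling limit of type $\{1,2,3\}$.

\medskip\noindent\emph{Step 2: recovering $\xi$, $\tau$ and $\rho$.}
A change of variable gives
\begin{equation}\label{mell}
t^{-2H}v(t)=\sum_\beta m(\beta)q_\beta t^{-i\beta},\qquad m(\beta)=2\int_0^\infty(1-\cos\lambda)\lambda^{i\beta-2H-1}\,d\lambda .
\end{equation}
Clearly $m(0)>0$. For $\beta\ne0$, the number $m(\beta)$ is $-2\cos(\pi s/2)$ times Euler's gamma function at $s=i\beta-2H$, and so it is nonzero. Each $q_\beta$ is therefore a fixed linear combination of finitely many values of $v$. Conditionally on $(\xi,\eta)$, the increments of $Z$ are Gaussian with a spectral density, hence ergodic. Thus
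\[
v(t)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\bigl(Z(jt)-Z((j-1)t)\bigr)^2\quad\text{a.s.}
\]

Suppose that $Z$ has a homogeneous representation, and work from now on with that version. The formulas above define $v(t)$, $\xi$, $\tau$ and $\rho$ from $Z$, with unchanged joint law. All of them are Gaussian polynomials, because $v(t)$ is an a.s.\ limit of Gaussian polynomials of bounded degree. Also $\Gamma(R_c)v(t)=c^{-2H}v(ct)$. By (\ref{mell}), $\Gamma(R_c)z_l=c^{-i\beta_l}z_l$. We write this as
\begin{equation}\label{rot}
\Gamma(R_c)\xi=G_c\xi,\qquad\Gamma(R_c)\tau=G'_c\tau,
\end{equation}
where each of $G_c$ and $G'_c$ rotates the two coordinate planes of $\R^4=\C^2$.

\medskip\noindent\emph{Step 3: the form of the representation.}
By (\ref{tail}), $\xi$ has degree $1$. Since $\tau$ has exponential tails, it has degree at most $2$. So the coordinates of $\xi$ are the Wiener integrals of four orthonormal vectors. Let $\hh'$ be their orthogonal complement. Expand a coordinate of $\tau$ in chaoses over $\hh'$, as
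\[
b_0(\xi)+I_1(b_1+L\xi)+I_2(b_2),
\]
with $b_0$ a polynomial, $L$ linear and $b_2$ symmetric. Its conditional mean given $\xi$ is zero, so $b_0=0$. Its conditional variance gives $\|b_1+Lx\|^2+2\|b_2\|^2=|x|^2$ for all $x\in\R^4$, so $b_1=0$ and $b_2=0$. Thus there is a bilinear map $M:\R^4\times\R^4\to\hh'$ with
\[
\langle\tau,y\rangle=I_1(M(\xi,y)),\qquad\|M(x,y)\|=|x|\,|y|,
\]
where the second identity comes from the conditional covariance of $\tau$.

For $x\ne0$, let $\Pi_x$ be the orthogonal projection onto the four-dimensional space $M(x,\R^4)$. Let $I_2(\rho_2(\xi))$ be the component of $\rho$ in the second chaos over $\hh'$, so that $\rho_2$ is a polynomial map. Comparing these components in $|\tau|^2=|\xi|^2\rho$ gives $\Pi_x=\rho_2(x)$. A bounded polynomial is constant. Hence all the values of $M$ lie in a single space of dimension $4$.

\medskip\noindent\emph{Step 4: the contradiction.}
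By (\ref{rot}), $R_c$ preserves $\hh'$ and $R_cM(G_cx,G'_cy)=M(x,y)$. So the form $\langle M(x,y),M(x',y')\rangle$ is invariant under $(G_c,G_c')$. By Kronecker's theorem, it is invariant under separate rotations of the four planes, and in particular under a change of sign in any one of them. Let $\Pi^1,\Pi^2$ be the two coordinate planes of $\R^4$. It follows that the four spaces spanned by $M(\Pi^i,\Pi^j)$, $i,j\in\{1,2\}$, are mutually orthogonal. Each has dimension at least $2$, because $\|M(x,y)\|=|x||y|$. So the values of $M$ span a space of dimension at least $8$. This contradicts Step 3. \qed

\subsection{Proof of Theorem \ref{T3}}

We make several successive approximations by $H$-sssi processes. A diagonal argument combines them. Indeed, convergence of the f.d.d.\ at rational times together with the $p$th absolute moment is metrizable, and it implies (\ref{approx}) because $\|Z_n(t)-Z_n(s)\|_p=|t-s|^H\|Z_n(1)\|_p$. If $pH>1$, the same identity gives tightness in $C[0,1]$ by Kolmogorov's criterion.

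\medskip\noindent\emph{Step 1: a wavelet expansion.}
Extend $Z$ to an $H$-sssi process on $\R$ and take a measurable version. Its paths are locally integrable. Let $\psi$ be a smooth probability density with compact support in $(0,1)$, and let $\chi(u)=(u\psi(u))'$. For $z=(s,a)\in\Aff$, put
\[
c(z)=2a^{-H}\int\chi(u)Z(s-au)\,du,\qquad\kappa_t(z)=a^{H-2}\Bigl[\psi\Bigl(\frac{t-s}a\Bigr)-\psi\Bigl(\frac{-s}a\Bigr)\Bigr].
\]
Since $\int\chi=0$, the continuous field $c$ is \emph{invariant}, meaning that $c(r\,\cdot)$ has the law of $c$ for every $r\in\Aff$. Also $c(z)\in L^p$. From $\int|\kappa_t(s,a)|\,ds\le Ca^{H-1}\min(1,|t|/a)$ we get, with $dz=ds\,da$,
\begin{equation}\label{kap}
\int_\Aff|\kappa_t(z)|\,dz\le C|t|^H,\qquad\int_\Aff\kappa_t(z)\,dz=0 .
\end{equation}
Calder\'on's reproducing formula takes the form
\begin{equation}\label{cal}
Z(t)=\int_\Aff c(z)\kappa_t(z)\,dz .
\end{equation}
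To check it, let $\psi_a=a^{-1}\psi(\cdot/a)$ and $Z^a=\psi_a*\psi_a*Z$. Then $-\partial_a(Z^a(t)-Z^a(0))=\int c(s,a)\kappa_t(s,a)\,ds$. In $L^p$, the difference $Z^a(t)-Z^a(0)$ tends to $Z(t)$ as $a\to0$, and it is $O(a^{H-1})$ as $a\to\infty$.

Any measurable invariant field with values in $L^p$ defines an $H$-sssi process through (\ref{cal}). By (\ref{kap}), this map is continuous in $L^p$. Truncating $c$ at a high level, we may therefore assume that $c$ is bounded by a constant.

\medskip\noindent\emph{Step 2: approximation by functionals of Brownian motion.}
For a Borel function $F$ in $L^p$ of Wiener measure, the field $F(B_z)$ is invariant. Hence
\begin{equation}\label{ZF}
Z^F(t)=\int_\Aff F(B_z)\kappa_t(z)\,dz
\end{equation}
is $H$-sssi, and $\|Z^F(t)\|_p\le C|t|^H\|F\|_p$.

Let $u\mapsto c_u$ be a Borel map from $[0,1]$ to $C(\Aff)$ which carries Lebesgue measure to the law of $c$, with all the $c_u$ bounded by the same constant. Write $\{x\}=x-[x]$. By Lemma \ref{frame}, there are even Borel functions $F_{\delta,n}$, uniformly bounded, such that
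\[
F_{\delta,n}(B_z)=c_{\{nu_\delta(z)\}}\bigl(r_\delta(z)^{-1}z\bigr).
\]
Fix $z_1,\dots,z_d\in\Aff$, and write $r=r_\delta(z_1)$ and $u=u_\delta(z_1)$. Outside an event which does not depend on $n$, and whose probability tends to zero with $\delta$,
\[
\prod_iF_{\delta,n}(B_{z_i})=\prod_ic_{\{nu\}}(r^{-1}z_i).
\]
Since $u$ is uniform, Fej\'er's lemma gives $\E[Y\phi(\{nu\})]\to\E Y\int_0^1\phi$ for every integrable $Y$ and bounded Borel $\phi$. So $(r,c_{\{nu\}})$ converges in law to $(r,c)$, with $c$ independent of $r$. By the invariance of $c$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Bigl|\E\prod_iF_{\delta,n}(B_{z_i})-\E\prod_ic(z_i)\Bigr|=0 .
\]
Integrate against $\prod_i\kappa_{t_i}(z_i)$. By (\ref{kap}) and dominated convergence, every mixed moment of $Z^{F_{\delta,n}}$ tends to that of $Z$ in the same iterated limit. All these processes are bounded by $C|t|^H$. Along a suitable sequence of pairs $(\delta,n)$, they therefore converge to $Z$ in the sense of (\ref{approx}).

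\medskip\noindent\emph{Step 3: polynomials.}
Polynomials in the Wiener integrals $w(\phi)=\int\phi\,dw$, $\phi\in C_c^\infty(0,\infty)$, are dense in $L^p$ of Wiener measure. Taking even parts, we may assume that $F$ is an even polynomial. If the $\phi_i$ are orthonormal, then $M^{-1}\sum_{i\le M}w(\phi_i)^2\to1$ in every $L^q$. Multiplying the terms of lower degree by powers of this average, we may also assume that $F$ is homogeneous, of even degree $k$.

By (\ref{kap}) and (\ref{ZF}), $Z^F$ is then subordinated of type $\{1,\dots,k\}$, with $U_s$ the translations of $L^2(\R)$. Theorem \ref{T1} gives the first assertion of Theorem \ref{T3}. From now on, $H>1/2$.

\medskip\noindent\emph{Step 4: the first class.}
For $f\in C_c^\infty((0,\infty)^m)$, extended by zero, define
\[
Tf(\bx)=\int_0^\infty a^{H-2-m/2}\int_0^1\psi'(u)f(\bx/a-u\one)\,du\,da .
\]
The inner integral is a smooth function of $\bx/a$ with compact support in $(0,\infty)^m$. So $Tf$ is smooth on $(0,\infty)^m$ and homogeneous of degree $H-1-m/2$. It vanishes unless all the ratios $x_i/x_j$ lie in a fixed compact subset of $(0,\infty)$. In particular, it is a GHK(B).

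We have $\kappa_t(s,a)=a^{H-3}\int_0^t\psi'((v-s)/a)\,dv$. The substitution $s=v-au$ gives, for a.e.\ $\bx$,
\[
\int_\Aff\kappa_t(s,a)\,a^{-m/2}f\Bigl(\frac{s\one-\bx}a\Bigr)\,ds\,da=h_t[Tf](\bx).
\]
Fubini's theorem applies because the formula for $Tf$ with $|\psi'|$ and $|f|$ also defines a GHK(B). Hence, if $F$ is the $m$-fold Wiener--It\^o integral of $f$, then $Z^F=Z_{Tf}$.

Now let $F$ be the homogeneous polynomial of Step 3. Let $f$ be the symmetric kernel obtained by replacing each monomial $w(\phi_1)\cdots w(\phi_k)$ with the symmetrization of $\phi_1\otimes\cdots\otimes\phi_k$. With the notation (\ref{trace}), Wick's formula reads $F=\sum_{0\le r\le k/2}d_{k,r}I_{k-2r}(f_r)$. The constant term contributes nothing to $Z^F$, by (\ref{kap}). The change of variables $y_i\mapsto a(y_i+u)$ shows that $(Tf)_r=T(f_r)$. Therefore
\begin{equation}\label{fin}
Z^F=\sum_{0\le r<k/2}d_{k,r}Z_{T(f_r)}
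\end{equation}
is the process (\ref{strat}) with $g=Tf$.

\medskip\noindent\emph{Step 5: the second class.}
Let $g$ be one of the kernels in (\ref{fin}), of order $m$ and degree $\alpha$. By scaling and the equivalence of $L^p$ norms, it suffices to show that $h_1[g]$ lies in the closed span in $L^2(\R^m)$ of the functions $h_1[\bx^\gamma]$, with $\gamma$ as in (\ref{prod}). This is trivial for $m=1$. For $m\ge2$, let $v\in L^2(\R^m)$ be orthogonal to all of them, and consider
\[
\gamma\longmapsto\int v\,h_1[\bx^\gamma]\,d\bx\qquad\text{on}\quad\Bigl\{\gamma\in\C^m:\ \sum_j\gamma_j=\alpha,\ \operatorname{Re}\gamma_j<-\tfrac12\Bigr\}.
\]
Locally in $\gamma$, the modulus $|\bx^\gamma|$ is bounded by a finite sum of product kernels, by convexity. So this function is holomorphic. It vanishes at the real points of its convex domain, and hence everywhere.

Fix a real point $\gamma^0$ of the domain. The ratio $g(\bx)/\bx^{\gamma^0}$ is a smooth, compactly supported function of $(\log(x_j/x_m))_{j<m}$. By Fourier inversion,
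\[
g(\bx)=\int_{\{y\in\R^m:\ \sum_jy_j=0\}}\bx^{\gamma^0+iy}\,b(y)\,dy
\]
for an integrable function $b$. Since $|\bx^{\gamma^0+iy}|=\bx^{\gamma^0}$, Fubini's theorem gives $\int v\,h_1[g]\,d\bx=0$. Hence $h_1[g]$ lies in the closed span. \qed

\begin{thebibliography}{99}\small
\bibitem{Ass} Assaad, O.J. (2026). Weak limits of multiple Wiener integrals: representation, extraction, and realization. arXiv:2608.12492.
\bibitem{BT14} Bai, S. and Taqqu, M.S. (2014). Generalized Hermite processes, discrete chaos and limit theorems. \emph{Stochastic Process. Appl.} \textbf{124} 1710--1739.
\bibitem{BT15} Bai, S. and Taqqu, M.S. (2015). Convergence of long-memory discrete $k$th order Volterra processes. \emph{Stochastic Process. Appl.} \textbf{125} 2026--2053.
\bibitem{BT17} Bai, S. and Taqqu, M.S. (2017). The impact of the diagonals of polynomial forms on limit theorems with long memory. \emph{Bernoulli} \textbf{23} 710--742.
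\bibitem{Bil} Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.
\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge Univ. Press.
\bibitem{BD} Burton, R. and Denker, M. (1987). On the central limit theorem for dynamical systems. \emph{Trans. Amer. Math. Soc.} \textbf{302} 715--726.
\bibitem{Dav} Davydov, Yu.A. (1970). The invariance principle for stationary processes. \emph{Theory Probab. Appl.} \textbf{15} 487--498.
\bibitem{Dob} Dobrushin, R.L. (1979). Gaussian and their subordinated self-similar random generalized fields. \emph{Ann. Probab.} \textbf{7} 1--28.
\bibitem{DM} Dobrushin, R.L. and Major, P. (1979). Non-central limit theorems for non-linear functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50} 27--52.
\bibitem{HMP} Herry, R., Malicet, D. and Poly, G. Limit distributions for polynomials with independent and identically distributed entries. Preprint.
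\bibitem{HR} Hewitt, E. and Ross, K.A. (1963). \emph{Abstract Harmonic Analysis I}. Springer.
\bibitem{IL} Ibragimov, I.A. and Linnik, Yu.V. (1971). \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff.
\bibitem{Jan} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press.
\bibitem{Lac} Lacey, M.T. (1991). On weak convergence in dynamical systems to self-similar processes with spectral representation. \emph{Trans. Amer. Math. Soc.} \textbf{328} 767--778.
\bibitem{Lam} Lamperti, J. (1962). Semi-stable stochastic processes. \emph{Trans. Amer. Math. Soc.} \textbf{104} 62--78.
\bibitem{MT} Maejima, M. and Tudor, C.A. (2012). Selfsimilar processes with stationary increments in the second Wiener chaos. \emph{Probab. Math. Statist.} \textbf{32} 167--186.
\bibitem{MO} Mori, T. and Oodaira, H. (1986). The law of the iterated logarithm for self-similar processes represented by multiple Wiener integrals. \emph{Probab. Theory Related Fields} \textbf{71} 367--391.
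\bibitem{MOO} Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} \textbf{171} 295--341.
\bibitem{Nis} Nisio, M. (1960). On polynomial approximation for strictly stationary processes. \emph{J. Math. Soc. Japan} \textbf{12} 207--226.
\bibitem{NP} Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} \textbf{33} 177--193.
\bibitem{PTu} Peccati, G. and Tudor, C.A. (2005). Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII} 247--262. Springer.
\bibitem{PT} Pipiras, V. and Taqqu, M.S. (2017). \emph{Long-Range Dependence and Self-Similarity}. Cambridge Univ. Press.
\bibitem{Sur} Surgailis, D. (1982). Zones of attraction of self-similar multiple integrals. \emph{Lithuanian Math. J.} \textbf{22} 327--340.
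\bibitem{Taq} Taqqu, M.S. (1979). Convergence of integrated processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{50} 53--83.
\end{thebibliography}

\end{document}
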